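\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ang}{\mathcal{A}}
\DeclareMathOperator{\supp}{supp}
\title{Landmarks on leaves and large sets without configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We strengthen Fraser's landmark theorem on sets without configurations. Landmarks are now needed only on the leaves of a sequence of foliations, and they may be fractal. As a consequence, any countable family of angles is avoided by a compact subset of $\R^n$ of Hausdorff dimension at least $\lfloor (n-2)/3\rfloor$. The previous bounds were $n/8$ in general and $n/4$ for algebraic cosines. We also show that the critical dimension for having a zero-dimensional set of angles is $n/3+O(1)$, and that all polynomials of degree $d$ over a real field of transcendence degree $m$ can be avoided in dimension $n/d^{m+1}$.
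\end{abstract}

\section{Introduction and Background}

A recurring problem in geometric measure theory is to decide how large a set can be if it omits a given pattern. Let $K$ be $\R$ or a non-archimedean local field. We say that $E\subset K^n$ \textbf{avoids} a function $f$ if $f(x_1,\ldots,x_v)\neq0$ for all distinct $x_1,\ldots,x_v\in E$, and we ask for a compact such set of large Hausdorff dimension. A basic test case, studied by Harangi et al.\ \cite{HKK}, is to keep a given angle out of the set $\Ang(E)$ of angles formed by three distinct points of $E\subset\R^n$.

M\'ath\'e \cite{Mathe} avoids countably many rational polynomials of degree at most $d$ in dimension $n/d$. Fraser and Pramanik \cite{FP} reach $1/(v-1)$ for general nondegenerate functions, and Denson, Pramanik and Zahl \cite{DPZ} extend this to rough patterns. Fraser \cite{Fraser} abstracts M\'ath\'e's method: a function with landmark pairs of degree $d$ and parameters $\gamma,\sigma$ is avoided in dimension $n\sigma/(d\gamma)$. He deduces the bound $n/d$ for algebraic coefficients, and $n/(kd)$ when the coefficients span a $k$-dimensional space over $\Q$. For angles these works give $n/8$ in general, $n/4$ when the cosine is algebraic, and $n/2$ for the right angle. The last bound is sharp for even $n$ \cite{HKK}, so Fraser's formula cannot be raised for all the functions to which it applies.

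Our main result, Theorem \ref{main}, contains the main theorem of \cite{Fraser} as its simplest case. It applies to more functions, and it gives a larger dimension for some functions that were already covered, including those that detect angles.

\begin{corollary}\label{angles}
Let $n\geq5$ and let $S\subset[0,\pi]$ be countable. There is a compact $E\subset\R^n$ with $\dim_H E\geq\lfloor (n-2)/3\rfloor$ and $\Ang(E)\cap S=\emptyset$.
\end{corollary}

To our knowledge this improves the best known bound for every transcendental cosine when $n\geq8$, and for every algebraic cosine other than $0,\pm1$ when $n\geq17$. We do not determine the threshold for a single angle, for which the general upper bound is $n-1$ \cite{HKK}. For larger families of angles, however, the coefficient $1/3$ is optimal.

\begin{theorem}\label{sharp}
Let $n\geq9$.
\begin{enumerate}
\item[(a)] For every meagre $S\subset[0,\pi]$ there is a compact $E\subset\R^n$ with $\dim_H E\geq\lfloor n/3\rfloor-2$ and $\Ang(E)\cap S=\emptyset$. In particular, we can arrange that $\dim_H\Ang(E)=0$.
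\item[(b)] If $E\subset\R^n$ is compact and $\dim_H E>\lfloor n/3\rfloor+4$, then $\dim_H\Ang(E)>0$.
\end{enumerate}
\end{theorem}

For comparison, M\'ath\'e \cite{Mathe} obtains a Lebesgue null set of angles in dimension $n/6$; see \cite{IP} for the threshold $n/2$ in the opposite direction.

Fraser also raises the problem of finding landmarks for polynomials with transcendental coefficients. Our more flexible landmarks exist for every real polynomial.

\begin{corollary}\label{poly}
Let $F\subset\R$ be a field of transcendence degree at most $m$ over $\Q$. Consider countably many nonzero polynomials $p_q:(\R^n)^{v_q}\to\R$ of degree at most $d$, where $d\geq1$, and suppose that the coefficients of each span an $F$-vector space of dimension at most $k$. Then some compact $E\subset\R^n$ with $\dim_H E\geq n/(kd^{m+1})$ avoids them all.
\end{corollary}

The case $m=0$ contains both of Fraser's polynomial bounds. For $m\geq1$ the result is new: for instance, one set of dimension $n/4$ avoids all nonzero quadratics over $\Q(\pi)$, whereas the earlier general bounds tend to zero along this family. We do not know whether $d^{m+1}$ is optimal when $m\geq1$.

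Several ingredients come from earlier work. Treating one configuration at each stage goes back to Keleti \cite{Keleti}. Shifting a grid off a zero set, passing to derivatives, and changing coordinates separately in each variable are ideas of M\'ath\'e \cite{Mathe}. Our open dense families of measures are modelled on the category arguments of K\"orner \cite{Korner} and Denson \cite{DensonSalem}, and Denson \cite{DensonThesis} has studied patterns that factor through a linear map of low rank. The orthogonal spheres of Section \ref{sec:angles} are those of Lenz \cite{Erdos60}, which have been used for angles in finite sets \cite{FHJ}. Progressions in the powers of a transcendental number appear in \cite{KL}. The main new step is that finitely many tuples of leaves can be treated one after another inside the leaves, so that the losses of dimension do not accumulate.

\section{Landmarks and Marked Sets}

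We begin with the statement of the main result.

\begin{theorem}\label{main}
Let $K$ be $\R$ or a non-archimedean local field, and let $0<s\leq n$. For $q=1,2,\ldots$, let $Z_q\subset(K^n)^{v_q}$ be a $\sigma$-compact, $s$-marked set. Then every nonempty open subset of $K^n$ contains a compact set $E$ with $\dim_H E\geq s$ such that no tuple of distinct points of $E$ belongs to any $Z_q$.
\end{theorem}

It remains to say what a marked set is. We give $K^n$ the maximum norm, with the absolute value normalized so that the closed ball $B(x,\rho)$ has Haar measure $\Leb(B(x,\rho))\asymp\rho^n$. A \textbf{cube} is an open ball, and a \textbf{box} in $K^{n_1}\times\cdots\times K^{n_v}$ is a product of $v$ cubes. Exponents are positive, and $s\leq\min_i n_i$ throughout.

\begin{definition}[Landmarks]
A $K$-valued function $f$ on a box $B_1\times\cdots\times B_v$ has \textbf{landmarks of dimension $s$} if, for every $t<s$ and $L>1$, there are a constant $C$, scales $\delta_j\to0$, and finite measures $\lambda_{i,j}$ on $B_i$ with the following properties.
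\begin{itemize}
\item Ubiquity: $\int g\,d\lambda_{i,j}\to\int g\,d\Leb$ for all $g\in C_c(B_i)$, and $\lambda_{i,j}(B(x,\rho))\leq C\rho^t$ for all $x$ and all $\rho\geq\delta_j$.
\item Separation: no $x\in\prod_i\supp\lambda_{i,j}$ satisfies $\delta_j/L<|f(x)|<L\delta_j$.
\end{itemize}
\end{definition}

\begin{definition}[Marked Set]
Let $Z\subset K^{n_1}\times\cdots\times K^{n_v}$.
\begin{itemize}
\item $Z$ is \textbf{$s$-marked of depth $0$} if each $z\in Z$ lies in a box $U$ carrying a strictly differentiable function $f$ such that $f=0$ on $Z\cap U$, $\nabla f(z)\neq0$, and $f$ has landmarks of dimension $s$.
\item $Z$ is \textbf{$s$-marked of depth $h+1$} if each $z\in Z$ has an open neighbourhood $U=\prod_iU_i$ with bi-Lipschitz bijections
\[\Phi_i:U_i\to Y_i\times W_i\subset K^{m_i}\times K^{n_i-m_i},\qquad s\leq m_i\leq n_i,\]
onto products of cubes, such that for all $w$ outside a meagre subset of $\prod_iW_i$ the slice
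\[Z_w=\{(y_1,\ldots,y_v):(\Phi_i^{-1}(y_i,w_i))_{i\leq v}\in Z\}\]
is $s$-marked of depth $h$. If $m_i=n_i$, then $W_i$ is a point.
\end{itemize}
We call $Z$ \textbf{$s$-marked} if it is $s$-marked of some depth.
\end{definition}

The sets $\Phi_i^{-1}(Y_i\times\{w_i\})$ are the \textbf{leaves}. The foliation used inside one leaf may depend on which leaves were chosen for the other points, and this freedom is essential in Section \ref{sec:angles}. Note that the empty set is marked, that an $s$-marked set is $s'$-marked for $s'<s$, and that locally closed sets are $\sigma$-compact.

\section{Examples of Landmarks}

We first check that the setting of \cite{Fraser} is included. A weak approximate landmark pair for $f$ of degree $d'$, with parameters $r<1$ and $\gamma\geq\sigma$, supplies a number $\epsilon_0>0$ and, for infinitely many $j$, a set $\Lambda_j\subset K^n$ with two properties. First, $\Lambda_j$ is $r^{(\sigma-o(1))j}$-dense in a fixed cube $B$. Second, on $\Lambda_j^v$ we have either
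\begin{equation}\label{pair}
|f|\leq r^{(\gamma d'+\epsilon_0)j}\qquad\text{or}\qquad |f|\geq r^{(\gamma d'+o(1))j}.
\end{equation}
Here $\Lambda_j$ consists of the points of level $\ell_1\leq j$. We read the function property as applying to all of these points, as it is used in \cite[Section 5]{Fraser}.

\begin{example}\label{exFraser}
Suppose that $f$ has such pairs on $B^v$ with degrees $d'$ tending to $d\geq1$. Then $f$ has landmarks of dimension $n\sigma/(d\gamma)$.
\end{example}

\begin{proof}
Given $t<n\sigma/(d\gamma)$, choose $d'$ and $0<\epsilon<\epsilon_0$ with $t(\gamma d'+\epsilon)\leq n(\sigma-\epsilon)$. Set $\delta_j=r^{(\gamma d'+\epsilon)j}$. Separation for large $j$ follows from (\ref{pair}). Take a grid of side $h\asymp r^{(\sigma-\epsilon)j}$, and move the Haar measure of each grid cell contained in $B$ to a point of $\Lambda_j$ in that cell. The resulting measures converge to Haar measure. For $\delta_j\leq\rho\leq1$ they give a ball of radius $\rho$ mass $O(\rho^n+h^n)=O(\rho^t)$.
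\end{proof}

Fraser's theorem assumes such pairs for $f_0,\ldots,f_{a-1}$, where $f_0=f$, each $f_{i+1}$ is a first partial derivative of $f_i$, and $f_a$ never vanishes. In that situation
\begin{equation}\label{strata}
\{f=0\}\subset\bigcup_{i<a}\{f_i=0,\ f_{i+1}\neq0\},
\end{equation}
and the sets on the right are locally closed and $n\sigma/(d\gamma)$-marked of depth $0$. His theorem therefore follows from Theorem \ref{main}.

\begin{example}\label{exSum}
Let $F_i$ be real analytic functions on cubes $B_i\subset\R^{n_i}$, not all constant. Then $f=F_1(x_1)+\cdots+F_v(x_v)$ has landmarks of dimension $\min_in_i$.
\end{example}

\begin{proof}
We may assume that each $F_i$ is either zero or nonconstant. Let $\psi\geq0$ be continuous and $1$-periodic, with mean $1$ and support within $1/(2vL^2)$ of $\Z$. Put $\lambda_{i,j}=\Leb$ if $F_i=0$, and $\lambda_{i,j}=\psi(jF_i)\Leb$ otherwise. These densities are uniformly bounded. A nonconstant $F_i$ has nonzero gradient almost everywhere, so it maps $g\Leb$ to an absolutely continuous measure. The Riemann--Lebesgue lemma now gives ubiquity. On the product of the supports, $jf$ is within $1/(2L^2)$ of an integer, so separation holds with $\delta_j=1/(2Lj)$.
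\end{proof}

In the next example the landmarks need not be evenly spaced, and no Diophantine information about the coefficients is used.

\begin{example}\label{exTrans}
Let $F\subset\R$ have transcendence degree at most $m$, and let $p:(\R^n)^v\to\R$ be a polynomial of degree at most $d$ with coefficients in $F\omega_1+\cdots+F\omega_k$. Put $\kappa=kd^{m+1}$. Then every point lies in a box on which $p$ has landmarks of dimension $n/\kappa$.
\end{example}

\begin{proof}
After a rational translation it suffices to treat $(-1/2,1/2)^{nv}$. We may assume that $F$ is finitely generated and has transcendence degree exactly $m$. Write $F=\Q(\tau,\theta)$, where $\tau=(\tau_1,\ldots,\tau_m)$ is a transcendence basis and $\theta$ is a root of a monic polynomial of degree $e$ over $\Z[\tau]$. After rescaling the $\omega_l$, the coefficients of $p$ lie in $\sum_l\omega_l\Z[\tau,\theta]$.

For positive integers $T,H$, let $P(T,H)$ be the set of sums
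\[\sum_{\alpha\in\{0,\ldots,T-1\}^m}\ \sum_{0\leq i<e}c_{\alpha,i}\tau^\alpha\theta^i,\qquad c_{\alpha,i}\in\Z,\quad|c_{\alpha,i}|\leq H.\]
For a large integer $H$, define
\[A_T=H^{-1}P(T,H),\qquad S_T(M)=H^{-d}\sum_{l=1}^k\omega_lP(dT,MH^d).\]
Expand $p$ and reduce the powers of $\theta$. This raises degrees in $\tau$ by a bounded amount, so there are positive integers $b$ and $M_T$, with $b$ independent of $T$ and both independent of $H$, such that
\begin{equation}\label{values}
p(A_T^{nv})\subset S_{T+b}(M_T).
\end{equation}
Fix $u<1/\kappa$, $\epsilon>0$ and $L>1$. Write $|A|_\rho$ for the least number of intervals of length $\rho$ that cover $A$. Implied constants will not depend on $H$, $M$ or $\rho$.

\emph{Choice of scale.} Let $\rho_T$ be the largest power of $2$ with $\rho_T\leq1/H$ and $|A_T|_{\rho_T}\leq\rho_T^{-u}$. Since $A_T$ contains $H^{-1}\Z\cap[-1,1]$, maximality gives
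\begin{equation}\label{lower}
|A_T|_\rho\gtrsim\rho^{-u}\qquad(\rho_T\leq\rho\leq1).
\end{equation}
Since $A_T$ has at most $(2H+1)^{eT^m}$ elements, $H\leq1/\rho_T\leq H^{3eT^m/u}$. Thus $\log(1/\rho_T)/\log H$ lies between $1$ and a polynomial in $T$. It cannot grow by a factor $1+\epsilon$ at each step of $T=1,1+b,1+2b,\ldots$ for more than a bounded number of steps. Hence there is one value of $T$ such that, for infinitely many $H$,
\[\delta:=\rho_{T+b}\geq\rho_T^{1+\epsilon}.\]
We fix this $T$, use only these $H$, and abbreviate $S_{T+b}(M)$ to $S(M)$.

\emph{Ubiquity.} Let $\lambda_H$ be the distribution on $A_T$ obtained by choosing the coefficients $c_{\alpha,i}$ independently and uniformly. Let $I$ be an interval of length $\rho$. Choose $\gtrsim|A_T|_\rho$ coefficient vectors whose images are $2\rho$-separated. Translating by them the set of coefficient vectors that map into $I$ produces disjoint subsets of $[-2H,2H]^{eT^m}$. Therefore $\lambda_H(I)\lesssim1/|A_T|_\rho$, and (\ref{lower}) gives
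\[\lambda_H(I)\lesssim\max(\rho,\rho_T)^u\leq\rho^{u/(1+\epsilon)}\qquad(\delta\leq\rho\leq1).\]
As $H\to\infty$, the measures $\lambda_H$ converge to a convolution of centred uniform distributions, one of which is on $[-1,1]$. Its density is continuous and positive on $[-1/2,1/2]$. Restrict $\lambda_H$ to $(-1/2,1/2)$, divide by this density, and take the $n$-fold product. This gives ubiquity with exponent $nu/(1+\epsilon)$ at all scales at least $\delta$.

\emph{Separation.} Every integer $c$ with $|c|\leq MH^d$ can be written as $c_dH^d+\sum_{i<d}c_iH^i$, with $|c_d|\leq M$ and $0\leq c_i<H$ for $i<d$. We also split the range of exponents of $\tau$ into $d^m$ blocks of side $T+b$. This shows that
\[S(M)\subset G+\sum_{l=1}^k\ \sum_{\beta\in\{0,\ldots,d-1\}^m}\ \sum_{i=0}^{d-1}\omega_l\tau^{(T+b)\beta}H^{i+1-d}A_{T+b},\]
where $G$ has at most $(2M+1)^R$ elements and $R=ke(d(T+b))^m$. The triple sum has $\kappa$ terms with bounded multipliers. With $\eta=1-u\kappa>0$, we obtain
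\begin{equation}\label{upper}
|S(M)|_\delta\lesssim M^R\delta^{-u\kappa}=M^R\delta^{\eta-1}.
\end{equation}
Suppose that for every power of two $\rho\in[\delta,\delta^{\eta/2}]$ the symmetric set $S(M_T)$ has an element $w_\rho\in(\rho/L,L\rho)$. Given $y\in[0,\delta^{\eta/2}]$, divide with remainder by each $w_\rho$ in turn, in decreasing order of $\rho$. Each quotient is at most $2L^2$, and the last remainder is less than $L\delta$. So $y$ is within $L\delta$ of $S(M)$, where $M=O(\log(1/\delta))$ is independent of $y$. This gives $|S(M)|_\delta\gtrsim\delta^{\eta/2-1}$, which contradicts (\ref{upper}) for large $H$.

Consequently some $\rho\in[\delta,\delta^{\eta/2}]$ has no such $w_\rho$. By (\ref{values}), separation holds at this scale, which tends to zero with $1/H$. Finally, $nu/(1+\epsilon)$ can be taken arbitrarily close to $n/\kappa$.
\end{proof}

If $p$ is nonzero, then some iterated partial derivative of $p$ is a nonzero constant. All derivatives of $p$ satisfy the hypotheses of Example \ref{exTrans}. By (\ref{strata}), the zero set of $p$ is covered by finitely many locally closed $n/\kappa$-marked sets. Corollary \ref{poly} thus follows from Theorem \ref{main}.

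\section{Avoidance of a Single Marked Set}

For a measure $\mu$ on $K^n$, put
\[\|\mu\|_t=\sup_{x\in K^n,\ \rho>0}\rho^{-t}\mu(B(x,\rho)).\]
Let $\M_n$ be the set of nonnegative measures on $K^n$ with bounded density and compact support. Fix $s$, and give $\M_n$ the topology generated by the sets
\[\Big\{\mu:\int g\,d\mu\in I\Big\},\qquad\{\mu:\supp\mu\subset V\},\qquad\{\mu:\|\mu\|_t<A\},\]
where $g\in C_c(K^n)$, the sets $I\subset\R$ and $V\subset K^n$ are open, $t<s$, and $A>0$.

A \textbf{$t$-approximation} of $\mu\in\M_n$ is a sequence $\nu_j\in\M_n$ such that $\nu_j\to\mu$ weakly, $\sup_j\|\nu_j\|_t<\infty$, and every neighbourhood of $\supp\mu$ contains $\supp\nu_j$ for large $j$. The size of $\sup_j\|\nu_j\|_t$ turns out to be irrelevant.

\begin{lemma}\label{approx}
Given a neighbourhood of $\mu\in\M_n$, every $t$-approximation of $\mu$ eventually lies in it, provided that $t<s$ is close enough to $s$. Conversely, if $G\subset\prod_i\M_{n_i}$ is dense and $t<s$, then every tuple $(\mu_i)$ has $t$-approximations $\nu_{i,j}$ with $(\nu_{i,j})_i\in G$ for all $j$.
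\end{lemma}

\begin{proof}
A basic neighbourhood involves finitely many exponents, so for the first claim it is enough to show that $\limsup_j\|\nu_j\|_u\leq\|\mu\|_u$ when $u<t$. Take balls $B(x_j,\rho_j)$ that nearly attain $\|\nu_j\|_u$, and pass to a subsequence. If $\rho_j\to0$, then $\rho_j^{-u}\nu_j(B(x_j,\rho_j))\lesssim\rho_j^{t-u}\to0$. If $\rho_j\to\infty$, the same ratio tends to zero because the masses are bounded. Otherwise we may assume that $x_j\to x$ and $\rho_j\to\rho>0$. For each $\rho'>\rho$, weak convergence gives
\[\limsup_j\nu_j(B(x_j,\rho_j))\leq\mu(B(x,\rho'))\leq\|\mu\|_u(\rho')^u,\]
and we let $\rho'\to\rho$.

For the converse, choose $(\nu_{i,j})_i\in G$ so that $\|\nu_{i,j}\|_t<\|\mu_i\|_t+1$, the support of $\nu_{i,j}$ is within $1/j$ of that of $\mu_i$, and the integrals of the first $j$ members of a countable dense family of test functions agree to within $1/j$.
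\end{proof}

A tuple $(\mu_i)$ \textbf{misses} a set $X$ if $X\cap\prod_i\supp\mu_i=\emptyset$. For compact $X$ this is an open condition. We call $Z$ \textbf{$s$-avoidable} if, for every compact $X\subset Z$, the tuples that miss $X$ are dense in $\prod_i\M_{n_i}$.

\begin{lemma}\label{local}
Suppose that each point of $Z$ has an open neighbourhood $U=\prod_iU_i$ with the following property. For every compact $X\subset Z\cap U$, every $t<s$, and all nonnegative $g_i\in C_c(U_i)$, the measures $g_i\Leb$ have $t$-approximations that miss $X$ for large $j$. Then $Z$ is $s$-avoidable.
\end{lemma}

\begin{proof}
A finite intersection of open dense sets is dense, so we need only consider a compact $X\subset Z$ that lies in one such $U$. Convolution with a probability measure does not increase any $\|\cdot\|_t$. Hence measures with continuous densities are dense, and it suffices to approximate a tuple $(\mu_i)$ of these.

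Choose $\chi_i\in C_c(U_i)$ with $0\leq\chi_i\leq1$ and $\chi_i=1$ near the $i$th projection of $X$. Let $\nu_{i,j}$ be $t$-approximations of $\chi_i\mu_i$ that miss $X$. Then $(1-\chi_i)\mu_i+\nu_{i,j}$ are $t$-approximations of $\mu_i$ that miss $X$. Now apply Lemma \ref{approx}.
\end{proof}

\begin{proposition}\label{single}
Every $s$-marked set is $s$-avoidable.
\end{proposition}

\begin{proof}
We induct on the depth, using Lemma \ref{local} at each step.

\emph{Depth $0$.} Let $z$, $U$ and $f$ be as in the definition. Choose a coordinate vector $\mathbf e$, in the $i_0$th factor say, along which $f$ has nonzero derivative at $z$. By strict differentiability we may shrink $U$ so that $f$ is $M$-Lipschitz there and
\[|f(x+h\mathbf e)-f(x)|\geq c|h|\qquad(x,\ x+h\mathbf e\in U)\]
for some $0<c\leq M$. There is a constant $Q\geq1$ such that $K$ has an element of absolute value in $[\delta,Q\delta]$ for every $\delta>0$. Put $\epsilon=c/(4M)$, take landmarks with $L>\max(1,4/c,M(Q+1))$, and choose $h_j\in K$ with $\delta_j\leq|h_j|\leq Q\delta_j$.

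Let $\nu_{i,j}$ be the convolution of $g_i\lambda_{i,j}$ with normalized Haar measure on $B(0,\epsilon\delta_j)$, translated by $h_j\mathbf e$ when $i=i_0$. A ball of radius $\rho\geq\delta_j$ has $\nu_{i,j}$-measure $O(\rho^t)$. The density of $\nu_{i,j}$ is $O(\delta_j^{t-n_i})$, which gives the same bound for $\rho<\delta_j$. So $\nu_{i,j}$ is a $t$-approximation of $g_i\Leb$.

Every $x'\in\prod_i\supp\nu_{i,j}$ is within $\epsilon\delta_j$ of $x+h_j\mathbf e$ for some $x\in\prod_i\supp(g_i\lambda_{i,j})$, and for large $j$ all three points lie in $U$. If $|f(x)|\leq\delta_j/L$, then
\[|f(x')|\geq(c-1/L-M\epsilon)\delta_j>0.\]
Otherwise separation gives $|f(x)|\geq L\delta_j$, and then $|f(x')|\geq(L-MQ-M\epsilon)\delta_j>0$. Thus the tuple misses $Z\cap U$.

\emph{Depth $h+1$.} Suppose first that $Z\subset\prod_i(Y_i\times W_i)$ and that all slices $Z_w$, apart from a meagre set of $w$, are $s$-avoidable. Fix a compact $X\subset Z$ and $t<s$. It suffices to construct measures $\Lambda_{i,j}\in\M_{n_i}$ that miss $X$, have bounded $\|\cdot\|_t$, and converge weakly to Haar measure on $Y_i\times W_i$. Multiplying these by $g_i$ then verifies the hypothesis of Lemma \ref{local}.

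For each $j$, partition $W_i$ into finitely many Borel sets $W_{i,a}$ with nonempty interior and diameter at most $1/j$. By Baire's theorem we can choose $w_{i,a}\in W_{i,a}$ so that none of the finitely many tuples $w=(w_{1,a_1},\ldots,w_{v,a_v})$ is exceptional.

Consider families $(\xi_{i,a})$ in the finite product $\prod_{i,a}\M_{m_i}$, with one measure for each selected leaf. For a given tuple $w$, the condition that $(\xi_{1,a_1},\ldots,\xi_{v,a_v})$ misses the compact slice $X_w$ is open and dense. We can therefore satisfy all of these conditions at once. As in Lemma \ref{approx}, we can do so with
\[\|\xi_{i,a}\|_t<A:=1+\max_l\|\Leb|_{Y_l}\|_t,\]
and with $\xi_{i,a}\to\Leb|_{Y_i}$ weakly as $j\to\infty$, uniformly in $a$. Put
\[\Lambda_{i,j}=\sum_a\Leb(W_{i,a})\,\xi_{i,a}\otimes\beta_{i,a},\]
where $\beta_{i,a}$ is normalized Haar measure on a ball of radius less than $1/j$ about $w_{i,a}$. By compactness, these measures miss $X$ if the radii are small enough. They converge to Haar measure on $Y_i\times W_i$, as one sees by testing on product functions. Since balls are products, $\|\Lambda_{i,j}\|_t\leq A\Leb(W_i)$. This bound does not depend on the number of leaves.

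In the general case, the preceding argument and the inductive hypothesis show that $\Phi(Z\cap U)$ is $s$-avoidable, where $\Phi=(\Phi_i)_i$. Bi-Lipschitz maps preserve boundedness of densities and change $\|\cdot\|_t$ by a bounded factor. Push $g_i\Leb$ forward by $\Phi_i$, use Lemma \ref{approx} to find $t$-approximations that miss $\Phi(X)$, and pull them back. Lemma \ref{local} finishes the proof.
\end{proof}

\section{Construction of the Set}

We now prove Theorem \ref{main}. The tuples of distinct points in the sets $Z_q$ form a countable union of compact sets $X_1,X_2,\ldots$, each of which lies in some $Z_q$ and has pairwise disjoint projections to the factors $K^n$. Let $G_j$ be the open set of $\mu\in\M_n$ for which $(\mu,\ldots,\mu)$ misses $X_j$.

Each $G_j$ is dense. To see this, take continuous cutoffs $0\leq\chi_i\leq1$ with pairwise disjoint compact supports, where $\chi_i=1$ near the $i$th projection of $X_j$. Given $\mu$ and $t<s$, Proposition \ref{single} and Lemma \ref{approx} provide $t$-approximations $\nu_{i,l}$ of $\chi_i\mu$ that miss $X_j$. Then
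\[\Big(1-\sum_i\chi_i\Big)\mu+\sum_i\nu_{i,l}\]
is a $t$-approximation of $\mu$. For large $l$, only the summand $\nu_{i,l}$ has support meeting the $i$th projection of $X_j$, so this measure lies in $G_j$. Lemma \ref{approx} gives density.

\paragraph{Stage 0.} Fix exponents $t_j\uparrow s$. Let $V_0$ be a cube whose closure lies in the prescribed open set. Choose $\mu_0\in\M_n$ supported in $V_0$ with mass greater than $1$, and choose $A_0>\|\mu_0\|_{t_0}$.

\paragraph{Stage $j$.} The measures that are supported in $V_{j-1}$, have mass greater than $1$, and satisfy $\|\mu\|_{t_l}<A_l$ for all $l<j$ form an open neighbourhood of $\mu_{j-1}$. Choose $\mu_j\in G_j$ in this neighbourhood, and then choose $A_j>\|\mu_j\|_{t_j}$. Finally, choose an open set $V_j\supset\supp\mu_j$ such that $\overline{V_j}\subset V_{j-1}$ and no point of $X_j$ has all its entries in $\overline{V_j}$.

\medskip
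The compact set $E=\bigcap_j\overline{V_j}$ has the required avoidance property. The masses of the $\mu_j$ are bounded, since $\|\mu_j\|_{t_0}<A_0$. A subsequence therefore converges weakly to a measure $\mu$ on $E$ of mass at least $1$, with $\|\mu\|_{t_l}\leq A_l$ for every $l$. The mass distribution principle gives $\dim_H E\geq s$. \qed

\section{Application to Angle-Avoiding Sets}\label{sec:angles}

From now on $K=\R$, and $|\cdot|$ is the Euclidean norm. Write
\[d_{il}=|x_i-x_l|^2,\qquad D(x_1,\ldots,x_v)=(d_{il})_{i<l}\in\R^{\binom v2}.\]
Let $H_1,\ldots,H_v$ be mutually orthogonal coordinate subspaces, with orthogonal projections $\pi_i$. Our first foliation is given by $x_i=y_i+w_i$, where $y_i\in H_i$ and $w_i\in H_i^\perp$. For fixed $w$, Pythagoras' theorem gives
\begin{equation}\label{lenz}
d_{il}=\phi_{il}(y_i)+\phi_{li}(y_l)+c_{il},\qquad\phi_{il}(y_i)=|y_i-\pi_iw_l|^2,
\end{equation}
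where $c_{il}$ depends only on $w$. The gradient of $\phi_{il}$ is $2\pi_i(x_i-x_l)$. The second foliation will consist of level sets of some of the $\phi_{il}$. These are spheres whose centres depend on the other leaves.

\begin{proof}[Proof of Corollary \ref{angles}]
Put $s=\lfloor(n-2)/3\rfloor$, and take $H_1,H_2,H_3$ of dimensions $s,s+1,s+1$. If three points form the angle $\alpha$ at $x_1$, they are a zero of
\[f=d_{23}-d_{12}-d_{13}+2\cos\alpha\sqrt{d_{12}d_{13}}.\]
Let $Z$ be the locally closed set of zeros at which $\pi_2(x_2-x_1)$ and $\pi_2(x_2-x_3)$ are linearly independent and $\pi_3(x_3-x_1)\neq0$. At any other zero, a fixed $2\times2$ minor or a fixed linear form vanishes. These are nonzero integer polynomials of degree at most $2$. By Example \ref{exTrans} and (\ref{strata}), their zero sets are covered by finitely many locally closed $n/2$-marked sets.

We claim that $Z$ is $s$-marked of depth $2$. Fix $w$ and a point of the slice $Z_w$. There the gradients of $\phi_{21}$ and $\phi_{31}$ are nonzero. So we may use $\phi_{21}$ as one of a system of analytic local coordinates on $H_2$, and $\phi_{31}$ as one on $H_3$. Slice again by fixing these two coordinates, leaving $H_1$ whole. All three leaves now have dimension $s$.

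On these leaves, (\ref{lenz}) shows that $d_{12}$ and $d_{13}$ are positive functions of $y_1$ alone. Hence
\[f=F_1(y_1)+\phi_{23}(y_2)+\phi_{32}(y_3)\]
with $F_1$ analytic. The gradient of $f$ along the leaves is nonzero, because $\nabla\phi_{23}$ and $\nabla\phi_{21}$ are independent. Example \ref{exSum} proves the claim. Now apply Theorem \ref{main} to all of these sets, for all $\alpha\in S$.
\end{proof}

Fixing all of the functions $\phi_{il}$ makes every distance constant, so no regularity of the pattern is needed. Let $\mathcal D_v(E)$ be the set of values of $D$ on $v$-tuples of distinct points of $E$.

\begin{theorem}\label{distances}
Let $v\geq2$, $n\geq v^2$ and $m=\lfloor n/v\rfloor$.
\begin{enumerate}
\item[(a)] For every meagre $N\subset\R^{\binom v2}$ there is a compact $E\subset\R^n$ with $\dim_H E\geq m-v+1$ and $\mathcal D_v(E)\cap N=\emptyset$. In particular, we can arrange that $\dim_H\mathcal D_v(E)=0$.
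\item[(b)] If $E\subset\R^n$ is compact and $\dim_H E>m$, then $\dim_H\mathcal D_v(E)>0$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorems \ref{distances}(a) and \ref{sharp}(a)]
Put $s=m-v+1$, and let each $H_i$ have dimension $m$. Let $\Delta_i$ be a fixed maximal minor of the matrix with columns $\pi_i(x_i-x_l)$, $l\neq i$. This is a nonzero integer polynomial of degree $v-1$, so its zero set is covered by finitely many locally closed $n/(v-1)$-marked sets, and $n/(v-1)\geq s$. By Theorem \ref{main}, it remains to show that
\[Z=\{x:D(x)\in N,\ \Delta_1(x)\cdots\Delta_v(x)\neq0\}\]
is $s$-marked whenever $N$ is closed and nowhere dense.

Fix $w$. Near a point of $Z_w$, the $v-1$ functions $u_{il}=\phi_{il}(y_i)$, $l\neq i$, extend to local coordinates on $H_i$. Slice by fixing all of the $u_{il}$, which leaves $s$ dimensions in each factor. By (\ref{lenz}), $D$ is a surjective affine function of $u=(u_{il})$. So the slice is empty for all $u$ outside a nowhere dense set, and $Z$ is $s$-marked of depth $2$.

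For Theorem \ref{sharp}(a), take $v=3$. The cosine of the angle at $x_1$ is
\begin{equation}\label{cosine}
\Theta(d_{12},d_{13},d_{23})=\frac{d_{12}+d_{13}-d_{23}}{2\sqrt{d_{12}d_{13}}}.
\end{equation}
This is a submersion on $\{d_{12},d_{13}>0\}$, so $N=\Theta^{-1}(\cos S)$ is meagre. For the final assertion of each theorem, take the forbidden set to be the complement of a dense $G_\delta$ set of Hausdorff dimension zero.
\end{proof}

\subsection{Upper bounds}

We use Frostman's lemma in the following form \cite[Theorem 8.8]{Mattila}: if $E$ is compact and $0<u<\dim_H E$, then $E$ supports a probability measure $\mu$ with $\|\mu\|_u<\infty$.

We also use a standard box inequality, as in \cite{Erdos64}. Suppose that $\Omega$ has measure $\eta$ for a product of $v$ probability measures, and draw $a$ independent points from each factor. Then all $a^v$ resulting tuples lie in $\Omega$ with probability at least $\eta^{a^v}$. This follows by applying H\"older's inequality once in each variable.

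\begin{lemma}\label{concentration}
Let $u>m=\lfloor n/v\rfloor$. Let $\mu_1,\ldots,\mu_v$ be probability measures on a fixed bounded subset of $\R^n$ with $\|\mu_i\|_u\leq A$. Suppose that each $d_{il}$ oscillates by at most $\delta$ on a Borel set $\Omega$ of product measure $\eta$. Then
\[\eta^{(m+2)^v}\leq CA\delta^{(u-m)/2},\]
where $C$ depends only on $n$, $v$, $u$ and the bounded set.
\end{lemma}

\begin{proof}
Draw $x_{i,0},\ldots,x_{i,m+1}$ independently from each $\mu_i$. With probability at least $\eta^{(m+2)^v}$, all the resulting tuples lie in $\Omega$. Suppose that this happens, and put $e_{i,a}=x_{i,a}-x_{i,0}$ for $1\leq a\leq m+1$. For $i\neq l$, the number $2e_{i,a}\cdot e_{l,b}$ is an alternating sum of four values of $d_{il}$ on $\Omega$. Hence $|e_{i,a}\cdot e_{l,b}|\leq\delta$.

Since $v(m+1)>n$, there is a relation $\sum c_{i,a}e_{i,a}=0$ with $\max|c_{i,a}|=|c_{i_0,a_0}|=1$. Taking its inner product with $\sum_ac_{i_0,a}e_{i_0,a}$ gives
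\[\Big|\sum_ac_{i_0,a}e_{i_0,a}\Big|^2\lesssim\delta.\]
Thus $x_{i_0,a_0}$ is within $O(\delta^{1/2})$ of the affine span of the other $m+1$ points drawn from $\mu_{i_0}$.

That span has dimension at most $m$, so its $\rho$-neighbourhood has $\mu_{i_0}$-measure $O(A\rho^{u-m})$. Conditioning on the other points and summing over $(i_0,a_0)$ bounds the probability of our event by $CA\delta^{(u-m)/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{distances}(b)]
Take a Frostman measure on $E$ with exponent $u>m$. Let the $\mu_i$ be its normalized restrictions to $v$ disjoint closed cubes of positive measure. By Lemma \ref{concentration}, the image of $\prod_i\mu_i$ under $D$ gives every cube of side $\delta$ mass $O(\delta^c)$, for some $c>0$. This measure is carried by $\mathcal D_v(E)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(b)]
Put $m=\lfloor n/3\rfloor$, and take a Frostman measure $\mu$ on $E$ with exponent $u>m+4$. Choose three distinct points of $\supp\mu$, labelled so that $d_{23}$ is the largest squared distance. The partial derivatives of (\ref{cosine}) are nonzero multiples of
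\[d_{12}-d_{13}+d_{23},\qquad d_{13}-d_{12}+d_{23},\qquad1,\]
so none of them vanishes there. Choose small disjoint closed cubes $Q_i$ about the three points, so that $D(Q_1\times Q_2\times Q_3)$ lies in a product of intervals on which all three derivatives have absolute value comparable to $1$. Let $\mu_i$ be the normalized restriction of $\mu$ to $Q_i$.

Let $\Omega\subset\prod_iQ_i$ be the set on which $\Theta\circ D$ lies in a given interval of length $\delta<1$, and suppose that it has product measure $\eta>0$. For a triple $x^0$, let $\Omega'$ be the set of $x$ such that all eight triples with $i$th entry $x_i$ or $x_i^0$ lie in $\Omega$. By the box inequality, we can fix $x^0$ so that $\Omega'$ has measure at least $\eta^8$.

Partition each $Q_i$ into $O(\delta^{-2})$ Borel pieces on which the two functions $|x_i-x_l^0|^2$, $l\neq i$, oscillate by at most $\delta$. Discard the pieces of measure less than $c\eta^8\delta^2$. For small $c$ this removes product measure at most $\eta^8/2$. Hence $\Omega'$ has relative measure at least $\eta^8/2$ in some product $P$ of three remaining pieces.

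We claim that each $d_{il}$ oscillates by $O(\delta)$ on $\Omega'\cap P$. As $x$ ranges over this set, consider the triple with entries $x_i$, $x_l$ and the remaining entry of $x^0$. It lies in $\Omega$, so its value of $\Theta$ oscillates by at most $\delta$. So do its two squared distances other than $d_{il}$, by the choice of pieces. The mean value theorem proves the claim.

Apply Lemma \ref{concentration} to the normalized restrictions of the $\mu_i$ to the three pieces, with $A\lesssim\eta^{-8}\delta^{-2}$. We obtain
\[(\eta^8/2)^{(m+2)^3}\lesssim\eta^{-8}\delta^{(u-m)/2-2}.\]
Since $u>m+4$, this gives $\eta\lesssim\delta^{c'}$ for some $c'>0$. Therefore $\cos\Ang(E)$ has positive Hausdorff dimension. The cosine is Lipschitz, so $\Ang(E)$ does too.
\end{proof}

\section{Quadratics with Arbitrary Coefficients}

For quadratic patterns with few points, leaves remove all dependence on the arithmetic of the coefficients.

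\begin{corollary}
Let $v\leq n$. Any countable family of nonzero real polynomials of degree at most $2$ on $(\R^n)^v$ is avoided by a compact set of Hausdorff dimension at least $\lfloor n/v\rfloor$.
\end{corollary}

\begin{proof}
Put $s=\lfloor n/v\rfloor$. Write a member of the family as
\[p=\sum_{i<l}b_{il}(x_i,x_l)+\sum_ip_i(x_i),\]
with each $b_{il}$ bilinear. Choose subspaces $H_1,\ldots,H_v$ of dimension $s$ in succession, so that $b_{il}$ vanishes on $H_i\times H_l$ for $i<l$. This is possible because each step imposes at most $(v-1)s\leq n-s$ linear conditions.

On every product of cosets of the $H_i$, the polynomial $p$ is a sum of functions of the separate points. By Example \ref{exSum}, the zeros at which some derivative along $H=\prod_iH_i$ is nonzero form a locally closed $s$-marked set.

If some derivative of $p$ along $H$ is not identically zero, the remaining zeros lie in the zero set of that affine function. This set is empty or $n$-marked, again by Example \ref{exSum}. Otherwise $p$ is constant on the cosets of $H$, and the slices of its zero set are empty outside a nowhere dense set of cosets. In both cases Theorem \ref{main} applies.
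\end{proof}

\end{document}
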